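\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks,bookmarks=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\freq}{\operatorname{freq}}

\title[A short proof of the $0.382885$ threshold]{A short proof of the $0.382885$ threshold\\
for the union-closed sets conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Frankl conjectured that, in a finite union-closed family with a nonempty member, some element lies in at least half of the sets. Costa and Sadhu gave a computer-assisted proof with $0.3828852549667978$ in place of $1/2$, and identified $\widehat c=0.382885259\ldots$ as an upper limit for their method.

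We prove the bound $\widehat c$ itself, by a short argument that can be checked by hand. Because the kernel $xH(y)+yH(x)-H(xy)$ of the binary entropy $H$ is positive semidefinite, a single pointwise inequality suffices. The AM--GM inequality reduces it to the diagonal, where it follows from elementary calculus. The only numerical inputs are the values of three logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a finite family of sets that has a nonempty member and is \emph{union-closed}, meaning that it contains the union of any two of its members. Write $\freq(\cF)$ for the largest proportion of members of $\cF$ that share an element, and $c_{\mathrm{UC}}$ for the infimum of $\freq(\cF)$ over all such families. Frankl's conjecture is the statement $c_{\mathrm{UC}}=1/2$. Its history is told in~\cite{bruhn-schaudt}.

Gilmer~\cite{gilmer} obtained $c_{\mathrm{UC}}\ge0.01$ by estimating the entropy of the union of two independent uniform members of $\cF$. Alweiss--Huang--Sellke~\cite{ahs}, Chase--Lovett~\cite{chase-lovett}, Pebody~\cite{pebody} and Sawin~\cite{sawin} raised the constant to $(3-\sqrt5)/2$. Sawin also proposed adding a second, dependent pair of samples, which gives about $0.38234$ by work of Yu~\cite{yu} and Cambie~\cite{cambie}. Liu~\cite{liu} took the second pair to be conditionally i.i.d.\ and found numerical evidence for $0.382709$. With Liu's couplings, Jiang~\cite{jiang} proved $c_{\mathrm{UC}}\ge0.38288525$, and Costa and Sadhu~\cite[Theorem~1.2]{costa-sadhu} proved
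\begin{equation}
 c_{\mathrm{UC}}\ge0.3828852549667978.
 \label{eq:CS}
\end{equation}
Each of these two proofs needs two inequalities on the unit square, and each relies on interval arithmetic over two-dimensional regions.

All logarithms below are natural, and $H(x):=-x\log x-(1-x)\log(1-x)$, with $H(0)=H(1)=0$. Put
\[
 K(x,y):=xH(y)+yH(x)-H(xy),\qquad
 k(t):=K(t,t),\qquad
 \kappa:=\frac{\max_{0\le t\le1}k(t)}{\log2}.
\]
We prove the following slightly stronger form of \eqref{eq:CS}.

\begin{theorem}
\label{thm:main}
\[
 c_{\mathrm{UC}}\ge\widehat c:=\frac{1-\kappa}2>0.382885259.
\]
\end{theorem}

The number $\widehat c$ appears in~\cite[Theorem~7.1]{costa-sadhu} and~\cite[Proposition~4.1]{jiang} as an upper limit for the methods of those papers. Neither paper attains it.

We use the same two couplings as Costa and Sadhu: the independent one, and Liu's Example~5 with a tuned parameter. What changes is the way they are compared. In~\cite{costa-sadhu,jiang} the entropy of the dependent union is first bounded below by a product $\psi(x)\psi(y)$, so that conditional independence can be exploited. A second inequality then relates that product to the independent union. We observe that $K$ is already a sum of such products. No function $\psi$ is needed, and the one remaining inequality reduces to a single variable in a few lines.

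Several ingredients have earlier sources. The positivity of $K$ is an explicit form of the concavity lemma of Alweiss--Huang--Sellke~\cite[Lemma~5]{ahs}. The power series from which we derive it is used for other estimates in~\cite{costa-sadhu,jiang}. For the independent coupling alone, a reduction to the diagonal is due to Chase and Lovett~\cite{chase-lovett}, and Boppana~\cite{boppana} treated the diagonal by calculus. The proof below assumes only the basic properties of Shannon entropy.

\medskip
\noindent\textbf{Roadmap.}
Section~2 expands $K$ and describes the couplings. Section~3 deduces Theorem~\ref{thm:main} from one pointwise inequality, which is proved on the diagonal in Section~4 and on the whole square in Section~5. Section~6 notes that its constant is optimal. Appendix~A evaluates $\kappa$.

\section{The entropy kernel and Liu's Example~5}

This section collects what we need about $K$ and about the two couplings. We begin with the expansion showing that $K$ is positive semidefinite.

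\begin{lemma}
\label{lem:series}
Let $\phi_j(x):=x(1-x^j)$. For all $x,y\in[0,1]$,
\begin{equation}
 K(x,y)=\sum_{j\ge1}\frac{\phi_j(x)\phi_j(y)}{j(j+1)}.
 \label{eq:series}
\end{equation}
\end{lemma}

\begin{proof}
The power series of $\log(1-x)$ and the identity $\sum_{j\ge1}\frac1{j(j+1)}=1$ give
\[
 H(x)=-x\log x+x\sum_{j\ge1}\frac{1-x^j}{j(j+1)}.
\]
Substitute this in the three terms of $K$. The logarithms cancel, and
\[
 (1-x^j)+(1-y^j)-(1-x^jy^j)=(1-x^j)(1-y^j).\qedhere
\]
\end{proof}

On the diagonal, the definition of $K$ gives, for $0\le t<1$,
\begin{equation}
\begin{aligned}
 k(t)&=(1-t)^2\log(1-t)+(1-t^2)\log(1+t),\\
 k'(t)&=-2(1-t)\log(1-t)-2t\log(1+t),\\
 k''(t)&=2\log\frac{1-t}{1+t}+\frac2{1+t},\\
 k'''(t)&=-\frac2{1-t}-\frac2{1+t}-\frac2{(1+t)^2}.
\end{aligned}
\label{eq:k}
\end{equation}
Thus $k'$ is strictly concave, with $k'(0)=0$, $k''(0)=2$ and $k'(1^-)<0$. It therefore has exactly one zero $a\in(0,1)$, and $k(a)=\max k=\kappa\log2$. Proposition~\ref{prop:numbers} shows that
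\begin{equation}
 0.69<a<0.691,\qquad k(a)>0.162.
 \label{eq:rough}
\end{equation}
These rough bounds are enough to prove $c_{\mathrm{UC}}\ge\widehat c$. Further digits serve only to write $\widehat c$ as a decimal.

\medskip
\noindent\textbf{The couplings.}
Let $\cF$ be as in the introduction. After identifying elements that lie in exactly the same members, we may regard $\cF$ as a subset of $\{0,1\}^n$ closed under the coordinatewise maximum $\vee$. If $w\in\{0,1\}^{i-1}$ is a prefix of a member of $\cF$, let $p_i(w)$ be the proportion of members with $i$th coordinate $0$ among those with prefix $w$.

The following construction is~\cite[Example~5]{liu}, in the one-parameter form used in~\cite{costa-sadhu}. Fix $\sigma\in[0,1]$, and let $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_n)$ consist of independent uniform signs. Given $\varepsilon$, generate $X$ one coordinate at a time, setting $X_i=0$ with probability
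\[
 x_i+\varepsilon_i\sqrt\sigma\,x_i(1-x_i),
 \qquad\text{where }x_i:=p_i(X_{<i}).
\]
This number lies in $[0,1]$ and equals $x_i$ when $x_i\in\{0,1\}$, so only prefixes of members of $\cF$ occur. Generate $Y$ by the same rule with the same signs, conditionally independently of $X$ given $\varepsilon$, and put $y_i:=p_i(Y_{<i})$. For $\sigma=0$ the vectors $X$ and $Y$ are independent. Define
\[
 r_\sigma(x,y):=xy\bigl(1+\sigma(1-x)(1-y)\bigr).
\]

\begin{lemma}
\label{lem:coupling}
For every $\sigma\in[0,1]$, both $X$ and $Y$ are uniform on $\cF$, and
\begin{equation}
 \sum_{i=1}^n\E H\bigl(r_\sigma(x_i,y_i)\bigr)\le\log|\cF|=\sum_{i=1}^n\E H(x_i).
 \label{eq:coupling}
\end{equation}
\end{lemma}

\begin{proof}
The sign $\varepsilon_i$ is independent of $(X_{<i},Y_{<i})$. Averaging over it gives
\[
 \Pr(X_i=0\mid X_{<i})=x_i,\qquad
 \Pr(X_i=Y_i=0\mid X_{<i},Y_{<i})=r_\sigma(x_i,y_i).
\]
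By the first formula $X$ is uniform on $\cF$, and so is $Y$ by symmetry. The equality in \eqref{eq:coupling} is then the chain rule for the Shannon entropy $\Ent(X)$. The vector $Z:=X\vee Y$ takes values in $\cF$, and $Z_{<i}$ is a function of $(X_{<i},Y_{<i})$. Hence
\[
 \log|\cF|\ge\Ent(Z)=\sum_i\Ent(Z_i\mid Z_{<i})
 \ge\sum_i\Ent(Z_i\mid X_{<i},Y_{<i})
 =\sum_i\E H\bigl(r_\sigma(x_i,y_i)\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Here we choose the parameter, state the pointwise inequality, and derive the theorem from it.

Define $\tau$ by $r_\tau(a,a)=1/2$, so that the union bit is unbiased at the point where $k$ is largest. By \eqref{eq:rough},
\[
 a^2<\tfrac12<0.69^2\cdot1.09<a^2\bigl(1+(1-a)^2\bigr),
\]
and so $0<\tau<1$.

\begin{lemma}
\label{lem:pointwise}
For all $x,y\in[0,1]$,
\begin{equation}
 K(x,y)\le\kappa H\bigl(r_\tau(x,y)\bigr).
 \label{eq:pointwise}
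\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c:=\freq(\cF)$ and $L:=\log|\cF|$. If $|\cF|=1$ then $c=1$, so assume $L>0$. By Lemma~\ref{lem:coupling}, the common law of $x_i$ and $y_i$ does not depend on $\sigma$. Neither, then, does
\[
 D:=\sum_{i=1}^n\sum_{j\ge1}\frac{\bigl(\E\phi_j(x_i)\bigr)^2}{j(j+1)}.
\]
We bound $D$ from below with one coupling and from above with the other.

First take $\sigma=0$. Then $x_i$ and $y_i$ are independent, so $\sum_i\E K(x_i,y_i)=D$ by \eqref{eq:series}. Also $\E x_i=\Pr(X_i=0)\ge1-c$. The definition of $K$ and \eqref{eq:coupling} give
\[
 D=\sum_i\bigl(2\,\E x_i\cdot\E H(x_i)-\E H(x_iy_i)\bigr)\ge2(1-c)L-L=(1-2c)L.
\]

Now take $\sigma=\tau$. Given $\varepsilon$, the variables $x_i$ and $y_i$ are i.i.d., so
\[
 \E\bigl[\phi_j(x_i)\phi_j(y_i)\bigr]
 =\E\Bigl[\E\bigl(\phi_j(x_i)\mid\varepsilon\bigr)^2\Bigr]
 \ge\bigl(\E\phi_j(x_i)\bigr)^2.
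\]
Applying \eqref{eq:series}, \eqref{eq:pointwise} and \eqref{eq:coupling} in turn, we get
\[
 D\le\sum_i\E K(x_i,y_i)\le\kappa\sum_i\E H\bigl(r_\tau(x_i,y_i)\bigr)\le\kappa L.
\]
Thus $1-2c\le\kappa$, that is, $c\ge\widehat c$. The decimal bound on $\widehat c$ is part of Proposition~\ref{prop:numbers}.
\end{proof}

\section{The pointwise inequality on the diagonal}

We now prove \eqref{eq:pointwise} for $x=y=t\in(0,1)$. Write
\[
 g(t):=r_\tau(t,t)=t^2\bigl(1+\tau(1-t)^2\bigr),
 \qquad
 v(t):=\begin{cases}
 t/a,&0<t\le a,\\[1mm]
 \sqrt{(1-t^2)/(1-a^2)},&a\le t<1.
 \end{cases}
\]
Then $v=v(t)$ lies in $(0,1]$. The next three lemmas give, in order, the three inequalities in
\begin{equation}
 \frac{k(t)}{k(a)}\le3v^2-2v^3\le\frac{H(v^2/2)}{\log2}\le\frac{H(g(t))}{\log2}.
 \label{eq:chain}
\end{equation}
Since $k(a)=\kappa\log2$, it follows that $k(t)\le\kappa H(g(t))$.

\begin{lemma}
For $0<t<1$ and $v=v(t)$, we have $k(t)\le k(a)(3v^2-2v^3)$.
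\end{lemma}

\begin{proof}
On each side of $a$, the claim says that a certain function lies below one of its tangent lines.

\smallskip
\noindent\emph{Case A: $t\le a$.}
Since $k(0)=k'(0)=0$, Taylor's formula gives
\[
 Q(t):=\frac{k(t)}{t^2}=\int_0^1(1-s)\,k''(st)\dd s.
\]
So $Q$ extends smoothly to $[0,1)$, with $Q(0)=1$. Each of the three terms of $k'''$ in \eqref{eq:k} has a negative second derivative. Hence $k^{(5)}<0$, and differentiation under the integral gives $Q'''<0$.

Because $k'(a)=0$, the tangent to $Q$ at $a$ is $T(t):=k(a)a^{-2}(3-2t/a)$. By Taylor's formula again,
\[
 \frac{Q(t)-T(t)}{(t-a)^2}=\int_0^1(1-s)\,Q''\bigl(a+s(t-a)\bigr)\dd s
 \qquad(0\le t<a).
\]
The right side decreases in $t$. The left side is negative at $t=0$, since $3k(a)>0.486>a^2$ by \eqref{eq:rough}. Therefore $Q\le T$ on $[0,a]$, and multiplying by $t^2$ gives the claim.

\smallskip
\noindent\emph{Case B: $t\ge a$.}
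Put $w:=\sqrt{1-t^2}$ and $w_a:=\sqrt{1-a^2}$. By \eqref{eq:k},
\[
 N:=\frac{k(t)}{w^2}=\log(1+t)+\frac{1-t}{1+t}\log(1-t),
 \qquad
 \frac{\mathrm dN}{\mathrm dt}=-\frac{2\log(1-t)}{(1+t)^2}.
\]
Writing $1-t=e^{-2\theta}$ and using $\mathrm dt/\mathrm dw=-w/t$, we find
\[
 \frac{\mathrm dN}{\mathrm dw}
 =\frac{2\sqrt{1-t}\,\log(1-t)}{t(1+t)^{3/2}}
 =-\frac2{(1+t)^{3/2}}\cdot\frac\theta{\sinh\theta}.
\]
The last two fractions are positive and decrease as $t$ increases. So $\mathrm dN/\mathrm dw$ increases with $t$, and hence decreases with $w$. Thus $N$ is concave in $w$ and lies below its tangent at $w_a$. Because $k'(a)=0$, that tangent is $k(a)w_a^{-2}(3-2w/w_a)$. Multiplying by $w^2$ gives the claim.
\end{proof}

\begin{lemma}
For $0<v\le1$, we have $H(v^2/2)\ge(3v^2-2v^3)\log2$.
\end{lemma}

\begin{proof}
The derivative of $H(u)/u$ is $u^{-2}\log(1-u)$. Hence
\[
 \frac{\mathrm d}{\mathrm dv}\,\frac{H(v^2/2)}{v^2}
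 =\frac{2\log(1-v^2/2)}{v^3}
 =-2\sum_{j\ge1}\frac{v^{2j-3}}{j2^j}.
\]
Since $v^{2j-3}\ge1+(2j-3)\log v$ and $3\log2>2$, the last sum is at least
\[
 \log2+(2-3\log2)\log v\ge\log2.
\]
So $H(v^2/2)/v^2$ has derivative at most $-2\log2$ on $(0,1]$, and it equals $\log2$ at $v=1$. It is therefore at least $(3-2v)\log2$.
\end{proof}

\begin{lemma}
For $0<t<1$ and $v=v(t)$, we have $H(v^2/2)\le H(g(t))$.
\end{lemma}

\begin{proof}
We have $g'(t)=2t\bigl(1+\tau(1-t)(1-2t)\bigr)>0$ and $g(a)=1/2$. The quotient $g(t)/t^2=1+\tau(1-t)^2$ is decreasing, so
\[
 v^2/2\le g(t)\le1/2\qquad(t\le a).
\]
The quotient
\[
 \frac{1-g(t)}{1-t^2}=1-\tau\,\frac{t^2(1-t)}{1+t}
\]
is increasing on $[a,1)$, because $t^2(1-t)$ decreases for $t\ge2/3$. So
\[
 v^2/2\le1-g(t)\le1/2\qquad(t\ge a).
\]
The lemma follows, since $H$ increases on $[0,1/2]$ and $H(1-u)=H(u)$.
\end{proof}

\section{The pointwise inequality off the diagonal}

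To finish, we move the point $(x,y)$ to the diagonal while keeping the product $xy$ fixed.

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
The kernel $K$ vanishes on the boundary of the square, so let $0<x,y<1$. Put $t:=\sqrt{xy}$ and $r:=r_\tau(x,y)$. By the AM--GM inequality,
\[
 (1-x^j)(1-y^j)\le(1-t^j)^2\qquad(j\ge1).
\]
In particular $d:=(1-x)(1-y)\le(1-t)^2$, and hence $0<r\le g(t)$. Let
\[
 S:=\sum_{j\ge2}\frac{(1-t^j)^2}{j(j+1)}\le\frac12.
\]
Since $\tau S\le1/2$, the function $u\mapsto(u/2+S)/(1+\tau u)$ is nondecreasing for $u\ge0$. The expansion \eqref{eq:series} now gives
\[
 \frac{K(x,y)}r
 \le\frac{d/2+S}{1+\tau d}
 \le\frac{(1-t)^2/2+S}{1+\tau(1-t)^2}
 =\frac{k(t)}{g(t)}.
\]
By \eqref{eq:chain}, and because $H(u)/u$ is decreasing,
\[
 \frac{k(t)}{g(t)}\le\kappa\,\frac{H(g(t))}{g(t)}\le\kappa\,\frac{H(r)}r.
\]
Together these two displays prove \eqref{eq:pointwise}.
\end{proof}

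\section{Limits of the kernel estimate}

Since $K(a,a)=\kappa\log2$ and $H\le\log2$, the constant $\kappa$ in \eqref{eq:pointwise} cannot be lowered, whichever function replaces $r_\tau$. Changing the coupling in Lemma~\ref{lem:pointwise} therefore cannot take the argument of Section~3 beyond $\widehat c$. This matches the limit for product estimates found in~\cite{costa-sadhu,jiang}.

\appendix
\section{Numerical values}

The numerical bounds quoted above come from evaluating $k$ and $k'$ at one rational point.

\begin{proposition}
\label{prop:numbers}
We have $0.69<a<0.691$ and $0.162<k(a)<0.162355504$. Moreover $\widehat c>0.382885259$.
\end{proposition}

\begin{proof}
With an error below $10^{-10}$ in each case,
\[
 \log2\approx0.6931471806,\qquad
 A:=\log\frac{93}{55}\approx0.5252663079,\qquad
 B:=\log\frac{55}{17}\approx1.1741198412.
\]
These values can be read from a table. Alternatively, the series $\log\frac{1+u}{1-u}=2\sum_{j\ge0}\frac{u^{2j+1}}{2j+1}$ at $u=\frac13,\frac{19}{74},\frac{21}{89}$ gives $\log2$, $A$ and $B-\log2$, with a remainder below $2\cdot10^{-11}$ after ten terms.

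At $b:=38/55=0.690909\ldots$, the formulas \eqref{eq:k} read
\[
 k(b)=\frac{17}{3025}(93A-17B),\qquad k'(b)=\frac2{55}(17B-38A).
\]
Hence
\[
 |k(b)-0.1623555037|<10^{-10},\qquad-4\cdot10^{-6}<k'(b)<0.
\]
On $[2/3,1)$ we have $k''\le k''(2/3)=\frac65-2\log5<\frac65-4\log2<-1$. The zero $a$ of $k'$ therefore satisfies $b-4\cdot10^{-6}<a<b$. As $k$ is concave on this interval,
\[
 k(b)\le k(a)\le k(b)+|k'(b)|(b-a)<k(b)+2\cdot10^{-11}.
\]
This proves the bounds on $a$ and $k(a)$. Finally,
\[
 \kappa<\frac{0.162355504}{0.69314718}<0.234229481,
 \qquad\text{so}\qquad
 \widehat c=\frac{1-\kappa}2>0.382885259.\qedhere
\]
\end{proof}

\end{document}
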